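\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Unoriented Angle Criterion for \\ Isoclinic and Nearly Isoclinic Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

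\maketitle

\begin{abstract}
Morgan's unoriented angle conjecture predicts that two $n$-planes minimize area modulo two exactly when their principal angles add up to at least $\pi$. We prove this in every dimension $n \geq 4$ when the angles are equal, and more generally when they are sufficiently close to one another. The main tool is an average of two oblique slicings, which takes the place of the special Lagrangian calibration when competitors have no orientation.

As applications, we determine which unions of planes $e^{i\phi}\R^n \subset \C^n$ minimize area modulo two, and we show that the Lagrangian catenoid does so, again for all $n \geq 4$.
\end{abstract}

\tableofcontents

\section{Introduction}

The simplest singularity of a minimal submanifold is a crossing of two sheets. Its tangent cone is a pair of $n$-planes, and after an isometry any such pair has the form
$$P_1 = \R^n, \qquad P_2 = \mathrm{diag}(e^{i\theta_1}, \ldots, e^{i\theta_n})\,\R^n \subset \C^n, \qquad 0 \leq \theta_1 \leq \cdots \leq \theta_n \leq \tfrac{\pi}{2}.$$
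The $\theta_j$ are the \emph{principal angles}, and the pair is \emph{isoclinic} if they all agree.

For oriented competitors, the angle criterion of Lawlor \cite{Lawlor-angle} and Nance \cite{Nance} decides when the pair minimizes area. It gives the following dichotomy.
\begin{itemize}
\item If $\sum \theta_j \geq \pi$, then $P_1 + P_2$ is a mass-minimizing integral current for every choice of orientations. This is proved with a calibration.
\item If $\sum \theta_j < \pi$, then for some choice of orientations it is not. This is proved with special Lagrangian necks.
\end{itemize}

A calibration cannot be integrated over a non-orientable competitor, so the first statement says nothing about flat chains modulo two. The expected answer there goes back to Morgan's work on unoriented minimizers \cite{Morgan-82, Morgan-84}.

\begin{conj} \label{conj}
Two distinct $n$-planes minimize area modulo two if and only if $\theta_1 + \cdots + \theta_n \geq \pi$.
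\end{conj}

The condition is necessary, because an oriented competitor can be reduced modulo two. Morgan proved sufficiency for $n = 2$, where the condition says that the planes are orthogonal \cite{Morgan-82}. In higher dimensions, his method of summing projected areas \cite{Morgan-84} and Lawlor's curvature criterion \cite{Lawlor-memoir} apply to planes that are far enough apart, but they do not reach the conjectured threshold. Our main result reaches it on an open set of angles.

\begin{thm} \label{thm:Main1}
For every $n \geq 4$ there is an $\epsilon_n > 0$ such that Conjecture \ref{conj} holds whenever $\theta_n - \theta_1 \leq \epsilon_n$. In particular, two isoclinic $n$-planes at angle $\theta$ minimize area modulo two if and only if $\theta \geq \pi/n$.
\end{thm}

For example, any two quaternionic lines in $\HH^2$ are isoclinic $4$-planes. With their natural orientations they are always calibrated. Modulo two, they minimize area exactly when their angle is at least $\pi/4$.

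The difficulty at the threshold is that the planes are not the only minimizers in sight. The pair $\R^n \cup e^{i\pi/n}\R^n$ is the asymptotic cone of the \emph{Lagrangian catenoids} of Harvey--Lawson \cite{Harvey-Lawson},
$$N_c = \left\{ qx \colon x \in \Sph^{n-1},\ q \in \C,\ 0 < \arg q < \tfrac{\pi}{n},\ \im(q^n) = c \right\}, \qquad c > 0,$$
and a sharp lower bound for area has to be an equality on all of them. We construct such a bound. It applies to any number of planes.

\begin{thm} \label{thm:Main2}
Let $n \geq 4$.
\begin{enumerate}[(a)]
\item Let $m \geq 2$ and $\phi_1 < \cdots < \phi_m < \phi_{m+1} = \phi_1 + \pi$. The union of the planes $e^{i\phi_j}\R^n$ minimizes area modulo two if and only if $\phi_{j+1} - \phi_j \geq \pi/n$ for all $j$.
\item The Lagrangian catenoids $N_c$ minimize area modulo two.
\end{enumerate}
\end{thm}

The proof draws on two existing ideas. One is Lawlor's directed slicing \cite{Lawlor-slicing}; slicing was also used recently by Guaraco--Parise \cite{Guaraco-Parise} for White's cone over the M\"obius band. The other is Morgan's averaging of several projections, which Liu \cite{Liu} has developed into a general criterion. For $n \geq 6$, a single slicing adapted to the catenoids suffices for Theorem \ref{thm:Main2}. For $n = 4$ and $n = 5$ that slicing fails already to second order (Remark \ref{rmk:WhyTilt}), and these dimensions are the heart of the paper. We replace it by two curved slicings, tilted in opposite directions. Each has Jacobian greater than one on some planes, but their average does not.

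We do not settle Conjecture \ref{conj} in full. Our argument does not cover $n = 3$ or widely separated angles, and the constant $\epsilon_n$ comes from a compactness argument.

\subsection{Organization and Conventions}

In \S\ref{sec:Slicings} we define the two slicings, and in \S\ref{sec:Comass} we prove the pointwise inequality that they satisfy. In \S\ref{sec:Isoclinic} we deduce Theorem \ref{thm:Main2} and identify the cases of equality. In \S\ref{sec:Nearly} we use these to show that minimizers spanning nearly isoclinic spheres are orientable, which gives Theorem \ref{thm:Main1}. Appendix \ref{appendix} contains two lemmas on comass.

\medskip
\noindent \textbf{Notation and conventions.}
\begin{itemize}
\item Throughout, $n \geq 4$. We write $B_r(x)$ for closed balls in $\C^n$, and $B_r = B_r(0)$.
\item A \emph{chain} is a locally rectifiable $n$-dimensional flat chain modulo two. We identify it with its underlying rectifiable set, so that its mass $\M$ is Hausdorff measure. A chain is \emph{minimizing} if adding a compactly supported cycle never decreases its mass.
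\item We use the standard compactness, slicing and constancy theorems for chains \cite{Fleming}, \cite[4.2.26]{Federer}. Minimizing chains are stationary varifolds, so the monotonicity formula and Allard's interior and boundary regularity theorems \cite{Allard-interior, Allard-boundary} apply to them.
\item The \emph{comass} of a form is its maximum on unit simple multivectors.
\end{itemize}

\section{Two Oblique Slicings} \label{sec:Slicings}

Fix $m \geq 2$ and real numbers $\phi_j$, $j \in \mathbb{Z}$, with $\phi_{j+m} = \phi_j + \pi$ and $\phi_{j+1} - \phi_j \geq \pi/n$. Put
$$P_j = e^{i\phi_j}\R^n, \qquad \PP = P_1 \cup \cdots \cup P_m.$$
In this section we attach to each $P_j$ two maps $\C^n \to \R^n$ that are injective on $P_j$ and collapse the other planes.

\subsection{Coordinates Adapted to the Quadric}

Let $Q(z) = z_1^2 + \cdots + z_n^2$. Where $Q \neq 0$ we write
$$z = q\zeta, \qquad q = e^{u + i\phi}, \qquad Q(\zeta) = 1.$$
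The pair $(q, \zeta)$ is determined up to a common sign. The equation $Q(\zeta) = 1$ says that $\re\zeta \perp \im\zeta$ and $|\re\zeta|^2 = 1 + |\im\zeta|^2$.

All of our constructions are homogeneous and $\mathrm{O}(n)$-equivariant. For pointwise computations we may therefore assume that
\begin{equation} \label{eq:Point}
|q| = 1, \qquad \zeta = (\cosh s,\ i\sinh s,\ 0, \ldots, 0), \qquad s \geq 0.
\end{equation}
Near such a point we use the coordinates $u, \phi, \vartheta, s$ and $\zeta_j = x_j + iy_j$ for $j \geq 3$, where
$$(\zeta_1, \zeta_2) = (1 - \zeta_3^2 - \cdots - \zeta_n^2)^{1/2}\,\big(\cos(\vartheta + is),\ \sin(\vartheta + is)\big).$$
We abbreviate $C = \cosh 2s$ and $S = \sinh 2s$.

\begin{lem} \label{lem:Metric}
At the point \eqref{eq:Point}, the spaces $\mathrm{span}(du, ds)$, $\mathrm{span}(d\phi, d\vartheta)$ and $\mathrm{span}(dx_j, dy_j)$ are mutually orthogonal. The $dx_j, dy_j$ are orthonormal, and
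$$|du|^2 = |ds|^2 = |d\phi|^2 = |d\vartheta|^2 = C, \qquad \langle du, ds \rangle = -S, \qquad \langle d\phi, d\vartheta \rangle = S.$$
In particular, $du \wedge ds$ and $d\phi \wedge d\vartheta$ have unit length.
\end{lem}

\begin{proof}
To first order, $z_1 \pm iz_2 = \exp(u \mp s + i(\phi \pm \vartheta))$, and $dz_j = q\,d\zeta_j$ for $j \geq 3$. Hence
$$|dz_1|^2 + |dz_2|^2 = C(du^2 + ds^2 + d\phi^2 + d\vartheta^2) + 2S(du\,ds - d\phi\,d\vartheta).$$
Now invert the two $2 \times 2$ blocks, each of which has determinant one.
\end{proof}

\subsection{The Slicing Maps}

The maps depend on a radial tilt $a$, a tangential tilt $k$, and a damping factor $h$. Set
$$t = |\re\zeta \pm k\im\zeta|^{-2} = \big(1 + (1+k^2)|\im\zeta|^2\big)^{-1} \in (0,1],$$
and choose the parameters as follows.
$$\begin{tabular}{| c || c | c | c |} \hline
Dimension & $a$ & $k$ & $h$ \\ \hline \hline
$n = 4$ & $1/2$ & $1/2$ & $t$ \\ \hline
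$n = 5$ & $0$ & $1/\sqrt{3}$ & $1$ \\ \hline
$n \geq 6$ & $0$ & $0$ & $1$ \\ \hline
\end{tabular}$$

The intervals $|\phi - \phi_j| \leq \frac{\pi}{2n}$ have disjoint interiors, and we call them \emph{sectors}. When two consecutive sectors are disjoint, we call the closed interval between them a \emph{gap}. Let $\psi \colon \R \to \R$ be the continuous function that equals $j\pi + n(\phi - \phi_j)$ on the $j$th sector and is constant on each gap. Put
$$\gamma_\pm = \cos\psi \mp a\sin\psi, \qquad \delta_\pm = \sin\psi \pm a\cos\psi, \qquad \text{so that} \quad \gamma_\pm + i\delta_\pm = e^{i\psi}(1 \pm ia).$$

Let $I_j^\pm \subset \R$ be the component of $\{\gamma_\pm \neq 0\}$ containing $\phi_j$. Since $\gamma_\pm(\phi_j) = (-1)^j$, these intervals are disjoint for a fixed sign, and $I_{j+m}^\pm = I_j^\pm + \pi$. Let $\Omega_j^\pm$ be the set of points $q\zeta$ with $\phi \in I_j^\pm$. On $\Omega_j^\pm$, this condition fixes the sign of $(q,\zeta)$. The sets $\Omega_1^\pm, \ldots, \Omega_m^\pm$ are open and disjoint.

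\begin{defn}
On $\Omega_j^\pm$, set
$$g_\pm = \tfrac{1}{n}|q|^n\,h\,|\gamma_\pm|, \qquad \nu_\pm = \sqrt{t}\,(\re\zeta \pm k\im\zeta) \in \Sph^{n-1}.$$
The \emph{slicing map} $G_j^\pm \colon \C^n \to \R^n$ equals $g_\pm\nu_\pm$ on $\Omega_j^\pm$ and zero elsewhere. We define
$$\alpha_\pm = dg_\pm \wedge \nu_\pm^*\vol_{\Sph^{n-1}}$$
on $\bigcup_j \Omega_j^\pm$, and $\alpha_\pm = 0$ elsewhere. Over an endpoint of a gap, derivatives are taken from the side of the gap. For a unit simple $n$-vector $\xi$ at $z$, we put
$$\Phi(z, \xi) = \tfrac{1}{2}\big(|\alpha_+(\xi)| + |\alpha_-(\xi)|\big).$$
\end{defn}

Thus $\Phi$ does not see the orientation of $\xi$. On $\Omega_j^\pm$, the form $\alpha_\pm$ is the pullback by $G_j^\pm$ of $|w|^{1-n}\,dw_1 \wedge \cdots \wedge dw_n$.

\begin{prop} \label{prop:Forms}
The maps $G_j^\pm$ are locally Lipschitz on $\C^n$. At the point \eqref{eq:Point}, put
$$b = kt, \qquad \varepsilon = -\frac{1}{nh}\frac{\partial h}{\partial s}, \qquad \eta = h\,t^{(n-2)/2}.$$
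If the point lies in some $\Omega_j^\pm$, then up to sign
\begin{equation} \label{eq:Alpha}
\alpha_\pm = \eta\,\tau_\pm \wedge \bigwedge_{j=3}^n (dx_j \pm k\,dy_j),
\end{equation}
where
$$\tau_\pm = \begin{cases} \big(\gamma_\pm(du - \varepsilon\,ds) - \delta_\pm\,d\phi\big) \wedge (d\vartheta \pm b\,ds) & \text{off the gaps,} \\ a\,(du - \varepsilon\,ds) \wedge (d\vartheta \pm b\,ds) & \text{over a gap.} \end{cases}$$
\end{prop}

\begin{proof}
To first order, the first two components of $\re\zeta \pm k\im\zeta$ are
$$\cosh s\,(\cos\vartheta, \sin\vartheta) \pm k\sinh s\,(-\sin\vartheta, \cos\vartheta).$$
This vector has length $t^{-1/2}$ and polar angle $\vartheta \pm \arctan(k\tanh s)$. In an orthonormal frame of the sphere, $d\nu_\pm$ therefore has components $d\vartheta \pm b\,ds$ and $\sqrt{t}\,(dx_j \pm k\,dy_j)$. Off the gaps $d\gamma_\pm = -n\delta_\pm\,d\phi$, and over a gap $|\gamma_\pm| = a$. This proves \eqref{eq:Alpha}.

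At a general point we have $|z|^2 = C|q|^2$, so each coordinate differential has length at most $|z|/|q|^2$. Since $h$, $b$ and $\varepsilon$ are bounded, $|dG_j^\pm|$ is bounded on $\Omega_j^\pm$ by a constant times $|q|^{n-2}|z| \leq |z|^{n-1}$. Finally, $G_j^\pm$ tends to zero at the boundary of $\Omega_j^\pm$.
\end{proof}

\section{The Pointwise Inequality} \label{sec:Comass}

Let $\mathcal{R}$ denote the set of points $qx$ with $x \in \Sph^{n-1}$, $q \neq 0$, and $\arg q$ in a sector. The purpose of this section is to prove the following.

\begin{thm} \label{thm:Pointwise}
We have $\Phi(z, \xi) \leq 1$ for all $z$ and $\xi$. If equality holds, then $z \in \mathcal{R}$.
\end{thm}

We first reduce the problem to one about $2$-forms on $\R^4$, and then treat each row of the table.

\subsection{Reduction to Four Real Dimensions}

Work at the point \eqref{eq:Point}, off the gaps. We may take both forms to be given by \eqref{eq:Alpha}, because replacing one of them by zero can only decrease $\Phi$. We must then show that $\frac{1}{2}(\alpha_+ + \alpha_-)$ and $\frac{1}{2}(\alpha_+ - \alpha_-)$ have comass at most one, and less than one if $t < 1$.

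By Lemma \ref{lem:Torus}, it suffices to evaluate these forms on $\xi_0 \wedge v_3 \wedge \cdots \wedge v_n$, where $\xi_0$ is a $2$-plane in the $(z_1, z_2)$-space and $v_j$ is a unit vector in the $\zeta_j$-line. For fixed $\xi_0$, the result is a symmetric multilinear function of $v_3, \ldots, v_n \in \R^2$. By a theorem of Banach \cite{Banach}, the norm of a symmetric multilinear form on a Euclidean space is attained on the diagonal. So we may take $v_j = (\cos\beta, \sin\beta)$ for all $j$.

Write
$$(\cos\beta \pm k\sin\beta)^{n-2} = E \pm O.$$
We are left with the $2$-forms
$$\omega = \tfrac{1}{2}\eta\big((\mu_0 + \mu_1)\tau_+ + (\mu_0 - \mu_1)\tau_-\big),$$
where $(\mu_0, \mu_1) = (E, O)$ for the sum and $(\mu_0, \mu_1) = (O, E)$ for the difference.

\begin{prop} \label{prop:Norm}
We have
$$|\omega|^2 \leq A\mu_0^2 + B\mu_1^2, \qquad |\Pf(\omega)| = \eta^2ab\,|\mu_0^2 - \mu_1^2|,$$
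where
\begin{align*}
A &= \eta^2\big[1 + a^2b^2 + (S + \varepsilon C - abS)^2\big], & B &= \eta^2\big[a^2 + b^2 + (a(S + \varepsilon C) + bS)^2\big].
\end{align*}
\end{prop}

\begin{proof}
Expanding gives
$$\eta^{-1}\omega = U(du - \varepsilon\,ds) \wedge d\vartheta + V'\,ds \wedge d\phi + U'\,du \wedge ds - V\,d\phi \wedge d\vartheta,$$
where
$$U + iV = e^{i\psi}(\mu_0 + ia\mu_1), \qquad U' + iV' = be^{i\psi}(\mu_1 + ia\mu_0).$$
By Lemma \ref{lem:Metric}, the Pfaffian of $\eta^{-1}\omega$ is, up to sign, $UV' - VU' = ab(\mu_0^2 - \mu_1^2)$.

The last two terms of $\eta^{-1}\omega$ are orthogonal to each other and to the first two. Moreover,
\begin{gather*}
|(du - \varepsilon\,ds) \wedge d\vartheta|^2 = 1 + (S + \varepsilon C)^2, \qquad |ds \wedge d\phi|^2 = 1 + S^2, \\
\langle (du - \varepsilon\,ds) \wedge d\vartheta,\ ds \wedge d\phi \rangle = -S(S + \varepsilon C).
\end{gather*}
Hence $\eta^{-2}|\omega|^2 = U^2 + V^2 + U'^2 + V'^2 + D^2$, with
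$$D = (S + \varepsilon C)U - SV' = \re\Big(e^{i\psi}\big[(S + \varepsilon C - abS)\mu_0 + i(a(S + \varepsilon C) + bS)\mu_1\big]\Big).$$
Bounding this real part by the modulus completes the proof.
\end{proof}

The phase $\psi$ has now disappeared. The only remaining variables are $t$ and $X = \sin^2\beta$.

\subsection{Dimensions Five and Higher}

\begin{proof}[Proof of Theorem \ref{thm:Pointwise} for $n \geq 5$]
Here $a = \varepsilon = 0$, so $\Phi = 0$ over the gaps. Off the gaps, $A = t^{n-2}C^2$ and $B = b^2A$. The comass of $\omega$ is at most $|\omega|$, so it suffices to show that $|\omega|^2 \leq A \leq 1$, with $A < 1$ for $t < 1$.

If $n \geq 6$, then $B = 0$, $|\mu_0| \leq 1$ and $C = (2-t)/t$. Thus
$$|\omega|^2 \leq A = t^{n-4}(2-t)^2 \leq \big(1 - (1-t)^2\big)^2.$$

If $n = 5$, then $C = (3-t)/(2t)$, so that
$$A = \tfrac{1}{4}t(3-t)^2 = 1 - \tfrac{1}{4}(1-t)^2(4-t), \qquad B \leq \tfrac{1}{3}A.$$
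Also $E^2 = 1 - X$, and $O^2 = 3X(1 - \frac{8}{9}X)^2 \leq \min(3X, \frac{1}{2})$. Therefore $E^2 + \frac{1}{3}O^2 \leq 1$ and $O^2 + \frac{1}{3}E^2 \leq 1$, which gives $|\omega|^2 \leq A$ in both cases.
\end{proof}

\subsection{Dimension Four}

\begin{proof}[Proof of Theorem \ref{thm:Pointwise} for $n = 4$]
Now $t^{-1} = 1 + \frac{5}{4}\sinh^2 s$, and
$$\eta = t^2, \qquad b = \frac{t}{2}, \qquad \varepsilon = \frac{5tS}{16}, \qquad C = \frac{8-3t}{5t}, \qquad S^2 = \frac{16(1-t)(4+t)}{25t^2}.$$

Over a gap, each form is short by itself. Indeed, using $t^2(1-t) \leq \frac{4}{27}$,
\begin{align*}
|\alpha_\pm|^2 &= a^2(1+k^2)^2\,\eta^2\big[1 + b^2 + (S + \varepsilon C)^2\big] \\
&= \frac{25}{64}\left[t^4 + \frac{t^6}{4} + \frac{t^2(1-t)(4+t)(24-3t)^2}{400}\right] \leq \frac{25}{64}\left[\frac{5}{4} + \frac{16}{15}\right] < 1.
\end{align*}

Off the gaps, Proposition \ref{prop:Norm} gives $\Pf(\omega)^2 = L(\mu_0^2 - \mu_1^2)^2$ with $L = t^{10}/16$, and
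\begin{align*}
A &= t^4 + \frac{t^6}{16} + \frac{t^2(1-t)(4+t)(24-7t)^2}{400}, \\
B &= \frac{t^4 + t^6}{4} + \frac{t^2(1-t)(4+t)(24+13t)^2}{1600}.
\end{align*}
We claim that
\begin{equation} \label{eq:AB}
A \leq 1 + L \ \text{ with equality only at } t = 1, \qquad \text{and} \qquad B < 1.
\end{equation}

For the first claim, note that
$$1 + L - t^4 - \tfrac{1}{16}t^6 = (1 - t^4)(1 - \tfrac{1}{16}t^6) \geq \tfrac{15}{4}\,t^{3/2}(1-t).$$
It is therefore enough to show that $\sqrt{t}\,(4+t)(24-7t)^2 < 1500$. The four positive numbers $10(1+t)$, $4(4+t)$, $24-7t$, $24-7t$ have sum $74$. Since $\sqrt{t} \leq \frac{1}{2}(1+t)$, the inequality of arithmetic and geometric means gives
$$\sqrt{t}\,(4+t)(24-7t)^2 \leq \tfrac{1}{80}(18.5)^4 < 1465.$$
For the second claim,
$$B \leq \tfrac{1}{2}t^3 + 4.3\,t^2(1-t) = t^2(4.3 - 3.8\,t) \leq \frac{4}{27}\cdot\frac{4.3^3}{3.8^2} < 1.$$
This proves \eqref{eq:AB}.

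Next, we have $E = 1 - \frac{3}{4}X$ and $O^2 = X(1-X)$, so that $E^2 - O^2 = (1 - \frac{5}{4}X)^2$. In particular $|\Pf(\omega)| \leq \frac{1}{4}$, and Bernoulli's inequality gives $(E^2 - O^2)^2 \geq 1 - 5X$. If $(\mu_0, \mu_1) = (E, O)$, then
\begin{align*}
|\omega|^2 - \Pf(\omega)^2 &\leq E^2 + O^2 + L\big(E^2 - (E^2 - O^2)^2\big) \\
&\leq 1 - \tfrac{1}{2}X - \tfrac{7}{16}X^2 + \tfrac{1}{16}\big(\tfrac{7}{2}X + \tfrac{9}{16}X^2\big) \leq 1.
\end{align*}
The first inequality is strict when $t < 1$, because $E > 0$. If $(\mu_0, \mu_1) = (O, E)$, then
$$|\omega|^2 < \tfrac{17}{16}O^2 + E^2 = 1 - \tfrac{7}{16}X - \tfrac{1}{2}X^2 \leq 1.$$
In both cases Lemma \ref{lem:TwoForm} shows that $\omega$ has comass at most one, and less than one if $t < 1$.
\end{proof}

\begin{rmk} \label{rmk:WhyTilt}
For $n \leq 5$, damping alone cannot replace the tilts. Suppose that $a = k = 0$, and that $h$ is any smooth even function of $s$ with $h(0) = 1$. Write $\eta^2 = 1 - \kappa s^2 + O(s^4)$. Then $\varepsilon = (\kappa - n + 2)s/n + O(s^3)$, so $A \leq 1$ near $s = 0$ requires $(\kappa + n + 2)^2 \leq n^2\kappa$. This has a real solution only if $n^2 \geq 4n + 8$, that is, only if $n \geq 6$.
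\end{rmk}

\section{Isoclinic Planes and Lagrangian Catenoids} \label{sec:Isoclinic}

We now integrate the pointwise inequality. For a chain $T$, we write $\int_T \Phi$ for the integral of $\Phi$ on the approximate tangent planes of $T$.

\subsection{Minimality}

\begin{prop} \label{prop:Comparison}
Let $K$ be a compactly supported chain such that $\Phi = 1$ almost everywhere on $K$, and such that each $G_j^\pm$ is injective on $K \cap \Omega_j^\pm$. If $T$ is a compactly supported chain with $\partial T = \partial K$, then
$$\M(T) - \M(K) \geq \int_T (1 - \Phi) \geq 0.$$
\end{prop}

\begin{proof}
Write $G = G_j^\pm$ and $\Omega = \Omega_j^\pm$. The pushforward $G_\#(T + K)$ is a compactly supported $n$-cycle in $\R^n$, and hence is zero. Thus almost every point of $G(K \cap \Omega)$ has an odd number of preimages in $T$. By the area formula,
$$\int_{T \cap \Omega} |\alpha_\pm| \geq \int_{G(K \cap \Omega)} |w|^{1-n}\,dw = \int_{K \cap \Omega} |\alpha_\pm|.$$
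The endpoints of the gaps cause no trouble here. On the corresponding hypersurfaces $G$ agrees with the smooth formula valid over the gap, so the two have the same approximate differential along $T$ almost everywhere there.

Summing over $j$ and averaging over the sign gives $\int_T \Phi \geq \int_K \Phi = \M(K)$. Now apply Theorem \ref{thm:Pointwise}.
\end{proof}

To apply this, we restrict $\Phi$ to $\mathcal{R}$. Define
$$f = |q|^n|\sin\psi|.$$
Extended by zero across $\{Q = 0\}$, this is a locally Lipschitz function on $\C^n$.

\begin{lem} \label{lem:OnR}
Let $z \in \mathcal{R}$ lie off the gaps, and let $\xi$ be tangent to $\mathcal{R}$ at $z$. If $\Phi(z,\xi) = 1$, then $\xi$ is tangent to the level set of $f$ in $\mathcal{R}$. The converse holds provided $\gamma_+\gamma_- \neq 0$.
\end{lem}

\begin{proof}
Assume $|q| = 1$. The metric of $\mathcal{R}$ at $z$ is $du^2 + d\phi^2 + g_{\Sph^{n-1}}$. Let $p_1$ and $p_2$ be the values on $\xi$ of
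$$(\cos\psi\,du - \sin\psi\,d\phi) \wedge \vol_{\Sph^{n-1}} \qquad \text{and} \qquad (\sin\psi\,du + \cos\psi\,d\phi) \wedge \vol_{\Sph^{n-1}}.$$
Both forms are unit and simple. By \eqref{eq:Alpha},
$$\Phi \leq \tfrac{1}{2}\big(|p_1 - ap_2| + |p_1 + ap_2|\big) = \max(|p_1|,\, a|p_2|),$$
with equality if $\gamma_+\gamma_- \neq 0$. As $a < 1$, the right side equals one exactly when $|p_1| = 1$. This says that $\xi$ is the kernel of $\sin\psi\,du + \cos\psi\,d\phi = \frac{1}{n}d(|q|^n\sin\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main2}]
(a) Suppose that all $\phi_{j+1} - \phi_j \geq \pi/n$. Then $\PP \cap \Omega_j^\pm = P_j \setminus \{0\}$, and
$$G_j^\pm(e^{i\phi_j}x) = \tfrac{1}{n}|x|^{n-1}x.$$
By Lemma \ref{lem:OnR}, $\Phi = 1$ on $\PP \setminus \{0\}$. So Proposition \ref{prop:Comparison} applies to $K = \PP \cap B_R$ for every $R$. Conversely, if some $\phi_{j+1} - \phi_j < \pi/n$, then $P_j \cup P_{j+1}$ is not minimizing by the angle criterion, and hence neither is $\PP$.

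(b) Take $m = 2$, $\phi_1 = 0$ and $\phi_2 = \pi/n$. Then $N_c$ is a component of $\{f = c\} \cap \mathcal{R}$, so $\Phi = 1$ almost everywhere on it. The map $qx \mapsto (\re(q^n), x)$ identifies $N_c$ with $\R \times \Sph^{n-1}$. On $N_c$ we have $g_\pm = \frac{1}{n}|\re(q^n) \mp ac|$ and $\nu_\pm = x$, and $\re(q^n) \mp ac$ has a fixed sign on each $N_c \cap \Omega_j^\pm$. Thus $G_j^\pm$ is injective there, and Proposition \ref{prop:Comparison} applies to $N_c \cap B_R$.
\end{proof}

\subsection{The Cases of Equality}

\begin{lem} \label{lem:Split}
Suppose that $\Phi = 1$ almost everywhere on a chain $T$. Then $T$ is carried by $\mathcal{R}$, and for almost every $c$,
$$\partial(T \cap \{f > c\}) = (\partial T) \cap \{f > c\}.$$
\end{lem}

\begin{proof}
By Theorem \ref{thm:Pointwise} and its proof, almost every point of $T$ lies in $\mathcal{R}$ and off the gaps. Almost every tangent plane of $T$ is then tangent to $\mathcal{R}$. By Lemma \ref{lem:OnR}, the gradient of $f$ along $T$ vanishes almost everywhere. The coarea formula shows that almost every slice of $T$ by $f$ is zero.
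\end{proof}

\begin{prop} \label{prop:Unique}
The chain $\PP \cap B_1$ is the only compactly supported minimizer with its boundary.
\end{prop}

\begin{proof}
Let $T$ be another. By Proposition \ref{prop:Comparison}, $\Phi = 1$ almost everywhere on $T$. Since $f = 0$ on $\partial T$, the chain $T \cap \{f > c\}$ is a cycle for almost every $c > 0$. It must be zero, as otherwise deleting it would reduce the mass. So $T$ is carried by $\mathcal{R} \cap \{f = 0\} \subset \PP$, and the constancy theorem gives $T = \PP \cap B_1$.
\end{proof}

There is a similar statement for complete minimizers.

\begin{prop} \label{prop:Entire}
Let $P_1 = \R^n$ and $P_2 = e^{i\theta}\R^n$, where $\pi/n \leq \theta \leq \pi/2$. Let $T$ be a minimizing cycle in $\C^n$. Suppose that, outside a compact set, $T$ consists of two normal graphs $v_1, v_2$ over exterior domains in $P_1, P_2$, with
\begin{equation} \label{eq:Decay}
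|v_j| + r|Dv_j| = o(r^{1 - n/2}) \qquad \text{as } r \to \infty.
\end{equation}
Then either $T = P_1 \cup P_2$, or $\theta = \pi/n$ and $T = N_c$ for some $c > 0$.
\end{prop}

\begin{proof}
Let $T_R$ be the compact part of $T$ bounded by the graphs over the spheres of radius $2R$. Cutting off the $v_j$ over $R \leq r \leq 2R$ turns $T_R$ into a chain $T_R'$ with the same boundary as $\PP \cap B_{2R}$. The complementary cutoff turns $\PP \cap B_{2R}$ into a chain with the same boundary as $T_R$. By \eqref{eq:Decay}, each operation changes the mass by $o(1)$. Since $T$ is minimizing,
$$\M(T_R') \leq \M(T_R) + o(1) \leq \M(\PP \cap B_{2R}) + o(1).$$
Proposition \ref{prop:Comparison} now gives $\int_{T_R'}(1 - \Phi) \to 0$. Hence $\Phi = 1$ almost everywhere on $T$.

By Lemma \ref{lem:Split}, the chain $T \cap \{c < f \leq c'\}$ is a cycle for almost all $c < c'$. It is minimizing, being a part of $T$, so if it is nonzero then its density at infinity is at least one. The density of $T$ at infinity is two. Consequently $f$ takes at most two values on $T$, up to a null set, and each value carries a cycle.

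A cycle in $\mathcal{R} \cap \{f = 0\}$ is a union of some of the $P_j$. For $c > 0$, the set $\mathcal{R} \cap \{f = c\}$ contains one copy of $\Sph^{n-1} \times [0, \infty)$ over each half of a sector. Two of these share a boundary only when $\theta = \pi/n$, and then they form $N_c$. By the constancy theorem, $N_c$ is the only possible nonzero cycle in this level set. Since $N_c$ has density two at infinity, the result follows.
\end{proof}

\section{Nearly Isoclinic Planes} \label{sec:Nearly}

For unequal angles we do not construct a slicing. Instead, we show that a minimizer spanning two nearly isoclinic spheres is orientable, so that the oriented angle criterion applies to it. Proposition \ref{prop:Entire} describes such a minimizer at its smallest scale. We begin with the intermediate scales.

\subsection{Annuli of Small Curvature}

\begin{lem} \label{lem:Annulus}
Let $d$ be the distance from a point of $\C^n$. Let $\Sigma^n$ be a smooth minimal submanifold, properly embedded in $\{r \leq d \leq R\}$, whose second fundamental form satisfies $d\,|\II| \leq \frac{1}{4}$. Put $p = n - \frac{9}{4}$.
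\begin{enumerate}[(a)]
\item Every critical point of $d$ on $\Sigma$ is a nondegenerate minimum.
\item We have $d\,|\II| \leq \frac{1}{4}\big[(r/d)^{p-1} + (d/R)^{3/4}\big]$.
\item If $y \in \Sigma$ and $d(y) \leq R' \leq R$, then there is a point $y' \in \Sigma$ with $d(y') = R'$ and
$$\mathrm{dist}(T_y\Sigma, T_{y'}\Sigma) \leq c_n\big[(r/d(y))^{3/4} + (R'/R)^{3/4}\big].$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Hessian of $d^2$ on $\Sigma$ is at least $2(1 - d\,|\II|) \geq \frac{3}{2}$ times the metric.

(b) Simons' inequality \cite{Simons} gives $\Delta|\II| \geq -2|\II|^3 \geq -\frac{1}{8}d^{-2}|\II|$ wherever $\II \neq 0$. For $\sigma > 0$, minimality gives
$$\Delta d^{-\sigma} \leq -\sigma(n - 2 - \sigma)\,d^{-\sigma-2}.$$
For both $\sigma = p$ and $\sigma = \frac{1}{4}$ we have $\sigma(n-2-\sigma) \geq \frac{7}{16}$. Hence the positive function
$$W = \tfrac{1}{4}\big(r^{p-1}d^{-p} + R^{-3/4}d^{-1/4}\big)$$
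satisfies $\Delta W < -\frac{1}{8}d^{-2}W$. It follows that $|\II|/W$ has no positive interior maximum. On the boundary this ratio is at most one.

(c) Follow a unit speed geodesic from $y$ along which $d$ has nonnegative initial derivative. By the Hessian bound in (a), $d$ increases along it, and $d \geq \max(d(y), \ell/2)$ at arclength $\ell$. The tangent plane turns at a rate controlled by $|\II|$. Now integrate (b) until $d = R'$, using $p - 1 \geq \frac{3}{4}$.
\end{proof}

\subsection{Orientability of Minimizers}

\begin{proof}[Proof of Theorem \ref{thm:Main1}]
Only sufficiency is in question, and orthogonal projection reduces it to the ambient space $\C^n$. Suppose that it fails for every $\epsilon_n$. Then there are non-minimizing pairs $\PP^i$, each with angle sum at least $\pi$, converging to an isoclinic pair $\PP = P_1 \cup P_2$ at an angle $\theta \in [\pi/n, \pi/2]$. Let $T^i \subset B_1$ be a minimizer with
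\begin{equation} \label{eq:Less}
\partial T^i = \partial(\PP^i \cap B_1), \qquad \M(T^i) < \M(\PP^i \cap B_1).
\end{equation}

We will show that some $T^i$ is a smooth orientable manifold with boundary, apart from at most one interior point. An orientation then makes $T^i$ an integral current bounded by the two spheres, suitably oriented, since an $(n-1)$-dimensional flat chain supported at a point vanishes. By \eqref{eq:Less}, this contradicts the oriented angle criterion.

\medskip
\noindent \emph{Step 1: The outer region.}
By compactness and Proposition \ref{prop:Unique}, $T^i \to \PP \cap B_1$, and the masses converge. By Allard's theorems, the convergence is smooth away from the origin, up to the boundary. In particular, outside any fixed small ball about the origin, $T^i$ eventually consists of two nearly flat annuli.

\medskip
\noindent \emph{Step 2: The smallest scale.}
Call $(x, r)$ \emph{admissible} for $T^i$ if $x \in B_{1/10}$ and if, in the region $r \leq |y - x| \leq \frac{1}{2}$, the chain $T^i$ is smoothly embedded with $|y - x|\,|\II| \leq \frac{1}{4}$. Let $r_i$ be the infimum of the admissible radii. By Step 1, $r_i \to 0$.

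The centers of admissible pairs whose radii tend to zero must tend to the origin as $i \to \infty$. Otherwise, along a subsequence, $T^i$ would be embedded with uniformly bounded curvature near the origin. It would then contain sheets $C^1$-close to both of the transverse planes $P_1$ and $P_2$, and these sheets would cross.

Suppose that $r_i = 0$ for some large $i$. Passing to a limit of the centers, we obtain a point $x$ near the origin such that the curvature bound holds for $0 < |y - x| \leq \frac{1}{4}$. The level set $|y - x| = \frac{1}{4}$ consists of two spheres. By Lemma \ref{lem:Annulus}(a) and Morse theory, each component of $T^i \setminus \{x\}$ is a disc or a punctured disc. So $T^i \setminus \{x\}$ is orientable, and we are done.

We may therefore assume that $r_i > 0$. Choose admissible pairs $(x_i, \rho_i)$ with $\rho_i < 2r_i$. After passing to a subsequence, the chains $\rho_i^{-1}(T^i - x_i)$ converge to a minimizing cycle $T$ in $\C^n$. By monotonicity, its density at infinity is at most two.

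\medskip
\noindent \emph{Step 3: Identification of the limit.}
Lemma \ref{lem:Annulus}(b) shows that outside $B_1$, the chain $T$ is a union of smooth sheets with $|\II| \leq \frac{1}{4}|y|^{-p}$. In Lemma \ref{lem:Annulus}(c), let first $i \to \infty$ and then $R' \to 0$. By Step 1, the tangent planes of $T$ at $y$ lie within $c_n|y|^{-3/4}$ of $P_1$ or $P_2$.

Every tangent cone of $T$ at infinity is thus a cycle carried by $\PP$. If it has density zero or one, then $T$ is empty or a plane, by monotonicity. Otherwise, every tangent cone at infinity is $\PP$. In that case Allard's theorem shows that $T$ consists, outside a compact set, of two graphs $v_j$ over the $P_j$, and
$$|Dv_j| + r|D^2v_j| = O(r^{1-p}).$$

Put $\sigma = \frac{n}{2} - \frac{3}{4}$. Since $n \geq 4$, we have $0 < \sigma < n - 2$ and $\sigma + 2 \leq 3p - 2$. The minimal surface system then gives
$$\Delta v_j = O(|Dv_j|^2|D^2v_j|) = O(r^{-\sigma-2}).$$
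The Newtonian potential of the right side is $O(r^{-\sigma})$, with gradient $O(r^{-\sigma-1})$. It differs from $v_j$ by a harmonic function of sublinear growth on an exterior domain, which is a constant plus $O(r^{2-n})$. Because $P_1 \oplus P_2 = \C^n$, a single translation removes both constants, and then \eqref{eq:Decay} holds.

By Proposition \ref{prop:Entire}, we conclude that $T$ is empty, a plane, a translate of $\PP$, or a translate of some $N_c$.

\medskip
\noindent \emph{Step 4: The limit is not flat.}
Suppose that $T$ is empty, a plane, or a translate of $\PP$. Let $x_*$ be its vertex in the last case, and $x_* = 0$ otherwise. We claim that $(x_i + \rho_ix_*,\, \rho_i/4)$ is admissible for large $i$, which contradicts $\rho_i < 2r_i$.

Fix a large $\Lambda$. On $\Lambda\rho_i \leq |y - x_i| \leq \Lambda^{-1}$, the distances to the old and new centers differ by a factor of at most two, and Lemma \ref{lem:Annulus}(b) gives the required bound. On $|y - x_i| \geq \Lambda^{-1}$, the bound follows from Step 1. On $|y - x_i| \leq \Lambda\rho_i$, it follows from Allard's theorem, since the rescaled chains converge with multiplicity one to a limit that is smooth and flat away from $x_*$. This proves the claim.

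\medskip
\noindent \emph{Step 5: Conclusion.}
Hence $T$ is a translate of $N_c$. For a large fixed $\Lambda$ and all large $i$, Allard's theorem shows that $T^i \cap B_{\Lambda\rho_i}(x_i)$ is smooth and diffeomorphic to $\Sph^{n-1} \times [0,1]$. By Lemma \ref{lem:Annulus}(a), enlarging the ball to radius $\frac{1}{4}$ can only add collars and disjoint discs. By Step 1, the rest of $T^i$ consists of two further collars. So $T^i$ is smooth and orientable, as required.
\end{proof}

\appendix

\section{Linear Algebra of Comass} \label{appendix}

Both lemmas below are standard. The first is the inductive step in the torus lemma of calibrated geometry \cite{Morgan-88}, and rests on the normal form for planes in \cite{Harvey-Lawson}.

\begin{lem} \label{lem:Torus}
Let $V = \R^2 \oplus V'$ be an orthogonal splitting, and let $\alpha \in (\R^2)^* \otimes \Lambda^{\ell-1}(V')^* \subset \Lambda^\ell V^*$, where $\ell \geq 2$. Then the comass of $\alpha$ is the maximum, over unit vectors $v \in \R^2$, of the comass of $\iota_v\alpha$.
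\end{lem}

\begin{proof}
Call this maximum $\mu$. Clearly the comass of $\alpha$ is at least $\mu$. Given an $\ell$-plane $\xi$, apply the singular value decomposition to its projection onto $\R^2$. This gives an orthonormal basis of $\xi$ of the form
$$v_1 + w_1,\quad v_2 + w_2,\quad w_3,\ \ldots,\ w_\ell,$$
where the $v_j \in \R^2$ and the $w_j \in V'$ are mutually orthogonal. Only terms with exactly one factor in $\R^2$ contribute to $\alpha(\xi)$. By the Cauchy--Schwarz inequality,
$$|\alpha(\xi)| \leq \mu\big(|v_1||w_2| + |w_1||v_2|\big) \leq \mu. \qedhere$$
\end{proof}

\begin{lem} \label{lem:TwoForm}
Let $\omega$ be a $2$-form on $\R^4$ with $|\Pf(\omega)| < 1$ and $|\omega|^2 \leq 1 + \Pf(\omega)^2$. Then $\omega$ has comass at most one. If the second inequality is strict, the comass is less than one.
\end{lem}

\begin{proof}
In a suitable orthonormal basis, $\omega = \lambda_1\,e^1 \wedge e^2 + \lambda_2\,e^3 \wedge e^4$ with $\lambda_1 \geq \lambda_2 \geq 0$, and the comass is $\lambda_1$. We have $\lambda_2^2 \leq |\Pf(\omega)| < 1$, and
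$$(1 - \lambda_1^2)(1 - \lambda_2^2) = 1 + \Pf(\omega)^2 - |\omega|^2. \qedhere$$
\end{proof}

\end{document}
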